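# Topological recursion for Hurwitz numbers with arbitrary ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bouchard–Mariño conjecture and its successors give a topological recursion for covers of the sphere with prescribed ramification profiles over one or two points. We treat arbitrary profiles over any number of points. In every genus the $n$-point differentials are meromorphic on an explicit fibre product of rational curves, and they satisfy an explicit residue recursion on $2g-2+n$. At the critical points of the spectral curve this is the Eynard–Orantin recursion. With three or more profiles there are further poles, which we determine. A one-parameter deformation of the recursion computes the Hurwitz numbers of target curves of every genus.

## 1. Introduction

### 1.1 The problem and previous work

Fix $m\ge0$. Let $\mu\in\mathbb Z_{>0}^n$, and let $\nu^1,\dots,\nu^m$ be partitions of $|\mu|$. Let $h_g(\mu;\nu^1,\dots,\nu^m)$ count connected genus $g$ covers of $\mathbb P^1$, with weight $1/|\mathrm{Aut}|$, whose ramification consists of:

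- $n$ labelled points of orders $\mu_1,\dots,\mu_n$ over $\infty$;
- the profiles $\nu^1,\dots,\nu^m$ over $m$ fixed points;
- simple ramification over $l$ further fixed points, where $l$ is given by the Riemann–Hurwitz formula.

Take $s\in\mathbb C$ and polynomials $\phi_k(u)=\sum_{j\ge1}q_{k,j}u^j$ with $q_{k,1}=1$. Put $q_{k,\nu}=\prod_iq_{k,\nu_i}$ and
$$H_{g,n}=\sum_{\mu,\nu^1,\dots,\nu^m}h_g(\mu;\nu^1,\dots,\nu^m)\frac{s^l}{l!}\prod_{k=1}^mq_{k,\nu^k}\prod_{i=1}^nx_i^{\mu_i},$$
$$\omega_{g,n}=d_1\cdots d_nH_{g,n}+\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}.\tag{1}$$
Every Hurwitz number of $\mathbb P^1$ can be read off from a coefficient of such a series.

The topological recursion of Eynard and Orantin [EO] is known to compute $\omega_{g,n}$ when $m\le1$.

- The case $m=0$ was conjectured by Bouchard and Mariño [BM] and proved in [EMS].
- The case $m=1$, $\nu^1=(a,\dots,a)$ is due to Do, Leigh and Norbury [DLN], and independently to [BHLM].
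- The general case $m=1$ was conjectured by Do and Karev [DK] and proved in [BDKLM].

The most general results of this kind concern hypergeometric tau functions [ACEH, BDKS]. They allow more branch points, but record the full profile over only two of them.

For $m\ge2$ there is the Frobenius character formula. There are also formulas for $n=1$ [GJ, PS, C], and for genus zero factorisations into cycles with $n\le2$ [I]. Ben Dali [BD] found differential equations that characterise the full generating series. To my knowledge, no spectral curve or recursion on $2g-2+n$ was known for any $m\ge2$. This includes the triple Hurwitz numbers ($m=2$), which for $s=0$ count dessins d'enfants with all vertex and face degrees prescribed.

### 1.2 The spectral curve

We make the following genericity assumption. The coefficients of $H_{g,n}$ are polynomials in the $q_{k,j}$, so it loses no information.

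**(G)** The critical points of the $\phi_k$ are simple, and all $\sum_k(\deg\phi_k-1)$ critical values are distinct and nonzero.

Let $\Sigma$ be the compact Riemann surface of the curve
$$\phi_1(u_1)=\dots=\phi_m(u_m)=t .$$
It is connected, because the monodromy around the critical values of $\phi_k$ moves only $u_k$ and does so transitively.

Over a critical value of $\phi_k$, the map $t$ ramifies at the points where $u_k$ equals the critical point. There $u_k$ is a local coordinate and the other $u_{k'}$ are holomorphic functions of $t$. Choose one such point over each critical value, and call the resulting set $\mathcal B$.

Let $o$ be the point $t=u_1=\dots=u_m=0$. Put
$$x=te^{-st}\prod_{k=1}^m\frac{u_k}{t},\qquad \xi=\log x .$$
Then $d\xi$ is meromorphic on $\Sigma$, and $x$ is a local coordinate at $o$. For $z,z'\in\Sigma$, with primes denoting values at $z'$, put
$$C(z,z')=\frac{dt}{t-t'}+\sum_{k=1}^m\Big(\frac{du_k}{u_k-u_k'}-\frac{dt}{t-t'}\Big),\qquad B(z,z')=d_{z'}C(z,z').$$
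We write $t_i,x_i,\xi_i$ for values at $z_i$.

### 1.3 Extended differentials

We use a construction from [ABDKS1, ABDKS3]. Let $\mathcal S(y)=(e^{y/2}-e^{-y/2})/y$, and let $c$ be one of the functions $\xi,t$. Let $\alpha_{g,n}$ be symmetric multidifferentials that are regular along the diagonals, except that $\alpha_{0,2}$ has the singular part $dc_1dc_2/(c_1-c_2)^2$.

Given points $z_i$ and variables $a_i$, define for a one-form $\theta$
$$\int_i\theta=\hbar a_i\,\mathcal S(\hbar a_i\partial_c)\frac{\theta}{dc}(z_i).$$
This is the formal integral of $\theta$ from $c_i-\hbar a_i/2$ to $c_i+\hbar a_i/2$. Set
$$\mathbb W_n=\prod_{i=1}^n\frac{dc_i}{\hbar a_i}e^{-a_i\alpha_{0,1}(z_i)/dc_i}\cdot\exp\Big(\sum_{g\ge0,\,r\ge1}\frac{\hbar^{2g-2+r}}{r!}\sum_{i_1,\dots,i_r=1}^n\int_{i_1}\!\cdots\!\int_{i_r}\alpha_{g,r}\Big).\tag{2}$$
In the terms $\int_i\int_i\alpha_{0,2}$ the singular part is first subtracted. The cumulants $\mathbb W^\circ_n$ are defined by $\mathbb W_n=\sum_\pi\prod_{J\in\pi}\mathbb W^\circ_{|J|}(z_J;a_J)$, where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.

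Expanding the exponential writes $\mathbb W_n^\circ$ as a sum over connected hypergraphs on the vertices $1,\dots,n$. A hyperedge with $r$ legs carries some $\alpha_{g,r}\ne\alpha_{0,1}$, and a leg at $i$ carries $\int_i$. The vertex $i$ carries
$$\frac{dc_i}{\hbar a_i}\exp\Big(a_i\big(\mathcal S(\hbar a_i\partial_c)-1\big)\frac{\alpha_{0,1}}{dc}(z_i)\Big).$$

Consider a hypergraph with $E$ hyperedges of types $(g_e,r_e)$ and first Betti number $L=\sum_e(r_e-1)-n+1$. It contributes only powers $\hbar^{2g-2+n}$ with $g\ge L+\sum_eg_e$. For such $g$,
$$\sum_e(2g_e-2+r_e)\le 2g-2+n-L-(E-1).$$
Hence $\mathbb W_n^\circ=\sum_{g\ge0}\hbar^{2g-2+n}W_{g,n}$ with $W_{0,1}=dc_1/a_1$, and the following holds.

**(W)** For $(g,n)\neq(0,1)$, $W_{g,n}$ is a polynomial in the $a_i$. The difference $W_{g,n}-\alpha_{g,n}$ vanishes at $a=0$. It is a finite differential expression in the derivatives of $\alpha_{0,1}/dc$ and in the $\alpha_{g',n'}$ with $0\le 2g'-2+n'<2g-2+n$.

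For $(\alpha,c,a)=(\omega,\xi,v)$ we write $\mathbb X_n$ and $X_{g,n}$. For $2g-2+n>0$ put
$$R_{g,n}=-\sum_{r\ge1}\Big(-d_1\circ\frac1{dt_1}\Big)^r\,[v_1^r]\,X_{g,n}\Big|_{v_2=\dots=v_n=0}.$$
By (W), this involves only those $\omega_{g',n'}$ with $2g'-2+n'<2g-2+n$. For example,
$$R_{0,3}=d_1\frac{\omega_{0,2}(z_1,z_2)\,\omega_{0,2}(z_1,z_3)}{d\xi_1\,dt_1}.$$

### 1.4 Results

Throughout, $J=\{2,\dots,n\}$, and the points $z_2,\dots,z_n$ are in general position.

**Theorem 1.** *Assume* (G). *For all $m$ and $s$, each $\omega_{g,n}$ is the expansion at $(o,\dots,o)$ of a meromorphic multidifferential on $\Sigma^n$. We have $\omega_{0,1}=t\,d\xi$ and $\omega_{0,2}=B$. For $2g-2+n>0$,*
$$\boxed{\ \omega_{g,n}(z_1,z_J)=R_{g,n}(z_1,z_J)-\sum_{p\in\mathcal B\cup\{o,z_2,\dots,z_n\}}\operatorname*{Res}_{z=p}\,C(z_1,z)\,R_{g,n}(z,z_J).\ }\tag{3}$$

The proof also gives a closed formula, (12) below.

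The second theorem compares (3) with the Eynard–Orantin recursion. If $t(p)=t(p')$ is finite, let $\rho(p,p')$ be the number of indices $k$ with $u_k(p)\ne u_k(p')$.

**Theorem 2.** *Assume* (G), *let $2g-2+n>0$, and view $\omega_{g,n}$ as a form in $z_1$.*

*(a) It is exact, and so is determined by its principal parts. Its poles lie among the zeros of $d\xi$, the points $p$ with $\rho(p,z_j)\ge2$ for some $j\in J$, and the points $p$ with $\rho(p,o)\ge3$.*

*(b) Let $a$ be a simple zero of $d\xi$ with $t(a)\neq\infty$, and let $\sigma$ be the local involution preserving $\xi$. Put*
$$Q(z,z')=\omega_{g-1,n+1}(z,z',z_J)+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=J}}^{\text{no }\omega_{0,1}}\omega_{g_1,|J_1|+1}(z,z_{J_1})\,\omega_{g_2,|J_2|+1}(z',z_{J_2}).$$
*Then the following two forms are holomorphic at $z=a$:*
$$\omega_{g,n}(z,z_J)+\omega_{g,n}(\sigma z,z_J),\qquad \omega_{g,n}(z,z_J)-\frac{Q(z,\sigma z)}{(t(z)-t(\sigma z))\,d\xi(z)}.$$

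*(c) Let $p_0\in\{o,z_2,\dots,z_n\}$ and $t(p)=t(p_0)$. Write $[\,\cdot\,]_p$ for the principal part at $p$, expressed in the coordinate $t$. Then*
$$[\omega_{g,n}]_p=[R_{g,n}]_p+(\rho(p,p_0)-1)\,[R_{g,n}]_{p_0}.$$

*(d) If $m\ge2$, $\deg\phi_1\ge3$ and $\deg\phi_2\ge2$, then $\omega_{0,3}$ has poles that move with $z_2$. Consequently $H_{0,3}$ does not come from the unmodified Eynard–Orantin recursion on any spectral curve with finitely many ramification points.*

For all but finitely many $s$, every zero of $d\xi$ is as in (b). Then (a)–(c) give a second complete recursion. It is a blobbed topological recursion in the sense of [BS], with the additional terms determined explicitly. For $m\le1$ there are no additional poles, and we recover the Bouchard–Mariño and Do–Karev statements.

Finally, let $H^{(\gamma)}_{g,n}$ be defined like $H_{g,n}$, for covers of a fixed curve of genus $\gamma\ge1$.

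**Theorem 3.** *Assume* (G), *and let $\kappa\ne0$ be such that $\pm\kappa$ are not critical values of any $\phi_k$. Replace $x$ and $C$ by*
$$x\cdot\Big(1-\frac{t^2}{\kappa^2}\Big)^{-\gamma},\qquad C(z,z')-\frac{\gamma\,dt}{t-t'+\kappa}-\frac{\gamma\,dt}{t-t'-\kappa},$$
*and redefine $\xi$ and $B$ accordingly. Then the recursion* (3), *started from $t\,d\xi$ and $B$, produces symmetric multidifferentials that satisfy Theorem 2(b). Expand them at $o$ as in* (1). *The coefficient of $x_1^{\mu_1}\cdots x_n^{\mu_n}$ in the resulting series is a polynomial in $-\kappa^{-2}$ of degree at most $\gamma|\mu|$. Its coefficient in degree $\gamma|\mu|$ is the coefficient of $x_1^{\mu_1}\cdots x_n^{\mu_n}$ in $H^{(\gamma)}_{g,n}$.*

### 1.5 Method and credit

Each branch point contributes one factor to the Frobenius formula. We show that the logarithm of the product of these factors generates the differentials that are $x$–$y$ dual to the $\omega_{g,n}$. The dual differentials are therefore *sums* of contributions from the individual branch points. This produces the fibre product $\Sigma$, and $C$ is a reproducing kernel for such sums. A related additivity, at the level of operators, appears in [BD].

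The $x$–$y$ duality formulas are due to [BCGLS, H, ABDKS1]. The expression $R_{g,n}$ comes from [ABDKS3], and the Bernoulli terms in §2.2 occur in [ABDKS2]. The recursion theorems of those papers assume that $B$ has poles only on the diagonal, which fails here. We therefore prove the form of the duality that we need. Off-diagonal poles also arise in the equivariant setting of [HLW].

## 2. Duality

### 2.1 Elimination

Consider $n$-differentials that depend polynomially on variables $v_i,w_i$. Their coefficients are either meromorphic on $\Sigma^n$, or iterated Laurent series in the regime $|t_1|\ll\dots\ll|t_n|$. Put $\nabla_i=d_i+v_i\,dt_i-w_i\,d\xi_i$ and
$$\mathcal U_i=\sum_{r\ge0}\Big((d_i+v_idt_i)\circ\frac1{d\xi_i}\Big)^r[w_i^r],\qquad \mathcal V_i=\sum_{r\ge0}\Big((w_id\xi_i-d_i)\circ\frac1{dt_i}\Big)^r[v_i^r].$$
These are the remainders on division by $\nabla_i$, viewed as a linear polynomial in $w_i$ or in $v_i$. Both operators kill $\operatorname{im}\nabla_i$, and both are congruent to the identity modulo $\operatorname{im}\nabla_i$. Two facts follow.

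- **(E1)** $\mathcal V_i\,\mathcal U_i\theta=\theta$ if $\theta$ does not depend on $v_i$.
- **(E2)** After multiplication by $e^{v_it_i-w_i\xi_i}$, the forms $\theta$, $\mathcal U_i\theta$ and $\mathcal V_i\theta$ differ by $d_i$-exact forms. So they have the same residues in $z_i$.

Operators with different indices commute. We write $U_i$ for $\mathcal U_i$ at $v_i=0$.

### 2.2 Admissible weights

For a function $F$ on partitions put
$$Z_F=\sum_\lambda F(\lambda)\,\hbar^{-|\lambda|}\frac{\dim\lambda}{|\lambda|!}\,s_\lambda(p),$$
where $s_\lambda(p)$ is the Schur function written in power sums. Let
$$P_j(\lambda)=\hbar^j\sum_{i\ge1}\big((\lambda_i-i+\tfrac12)^j-(-i+\tfrac12)^j\big).$$
For a series $f$ in $n$ variables, $f\{P\}$ is obtained by replacing the monomial with exponents $j_1,\dots,j_n$ by $P_{j_1}\cdots P_{j_n}$. We define $f\{p\}$ in the same way.

Call $F$ *admissible* if
$$F=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}f_{g,n}\{P\},$$
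where the $f_{g,n}\in t_1\cdots t_n\mathbb C[[t_1,\dots,t_n]]$ are symmetric and $f_{0,1}=O(t^2)$. Give $\hbar$ degree $1$ and $P_j$ degree $j$. The exponent has only terms of positive degree, finitely many in each degree. So each homogeneous component of $F$ lies in $\mathbb C[\hbar^{\pm1}][P]$, and $F(\lambda)\in\mathbb C[[\hbar]]$.

Write $1/\mathcal S(y)=\sum_gc_gy^{2g}$. Define
$$\eta^0_{0,1}=-\log t\,dt,\qquad \eta^0_{g,1}=c_g\,(2g-1)!\,\frac{dt}{t^{2g}}\quad(g\ge1),\qquad\eta^0_{0,2}=\frac{dt_1dt_2}{(t_1-t_2)^2},$$
and $\eta^0_{g,n}=0$ otherwise. Thus $\sum_g\hbar^{2g}\eta^0_{g,1}=-\big(\mathcal S(\hbar\partial_t)^{-1}\log t\big)dt$.

To an admissible $F$ attach
$$x=e^\xi=te^{-f_{0,1}'(t)},\qquad \eta_{g,n}=\eta^0_{g,n}+d_1\cdots d_nf_{g,n}.\tag{4}$$
In particular $\eta_{0,1}=-\xi\,dt$. Let $\mathbb Y_n$ and $Y_{g,n}$ be the extended differentials for $(\alpha,c,a)=(\eta,t,w)$.

**Proposition 4.** *If $F$ is admissible, then $\log Z_F=\sum\frac{\hbar^{2g-2+n}}{n!}H^F_{g,n}\{p\}$ for symmetric series $H^F_{g,n}(x_1,\dots,x_n)$. Define $\omega_{g,n}$ from these by* (1). *Then $\omega_{0,1}=t\,d\xi$, and for $(g,n)\ne(0,1)$,*
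$$X_{g,n}=\mathcal U_1\cdots\mathcal U_nY_{g,n},\qquad Y_{g,n}=\mathcal V_1\cdots\mathcal V_nX_{g,n}.\tag{5}$$

*Proof.* **Step 1: vertex operators.** On functions of $p_1,p_2,\dots$ define
$$V(a,b)\,G=\exp\Big(\sum_j\frac{b^{-j}-a^{-j}}{j}p_j\Big)\,G\big|_{p_j\to p_j+a^j-b^j}.$$
We use the same operator on functions of $P_1,P_2,\dots$. Let $\langle\,\cdot\,\rangle$ denote evaluation at zero. Directly from the definition,
$$\langle V(a_1,b_1)\cdots V(a_n,b_n)G\rangle=\prod_{i<j}\frac{(a_j-a_i)(b_j-b_i)}{(a_j-b_i)(b_j-a_i)}\cdot G\big|_{p_r=\sum_i(a_i^r-b_i^r)},\tag{6}$$
expanded with the later variables larger.

The boson–fermion correspondence [K, Ch. 14], [OP, §2] gives
$$\frac{V(xe^{\hbar v/2},xe^{-\hbar v/2})}{\hbar v\,\mathcal S(\hbar v)}=\sum_{\mu\in\mathbb Z}x^\mu\mathcal E_\mu(v),$$
with the following operators. View $s_\lambda$ as the semi-infinite wedge with particles at $\lambda_i-i+\frac12$. For $\mu\ne0$, the operator $\mathcal E_\mu(v)$ moves one particle from $r$ to $r-\mu$, in all possible ways, with weight $e^{\hbar v(r-\mu/2)}$. For $\mu>0$ we have $\mathcal E_\mu(0)=\mu\,\partial/\partial p_\mu$. Finally,
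$$\mathcal E_0(v)s_\lambda=\Big(\frac1{\hbar v\mathcal S(\hbar v)}+\sum_{j\ge1}\frac{v^j}{j!}P_j(\lambda)\Big)s_\lambda.$$

**Step 2: the action on weights.** Put
$$(t)_w=\exp\Big(w\frac{\mathcal S(\hbar w\partial_t)}{\mathcal S(\hbar\partial_t)}\log t\Big).$$
For integers $\mu\ge0$ this gives $(t)_\mu=\prod_{j=1}^\mu\big(t+\hbar(j-\frac{\mu+1}2)\big)$ and $(t)_{-\mu}=1/(t)_\mu$.

Let $\mu\ne0$, $t^\pm=t\pm\hbar\mu/2$ and $G\in\mathbb C[\hbar^{\pm1}][P]$. We claim that
$$\mathcal E_\mu(v)Z_G=Z_{G'},\qquad G'=[t^{-1}]\,\frac{e^{vt}\,V(t^+,t^-)G}{\hbar\mu\,(t)_\mu}.\tag{7}$$
The expansion is at $t=\infty$, coefficientwise in $v$. The computation follows Frobenius's residue formula for characters.

Fix $\lambda$ and $N\ge\ell(\lambda)+|\mu|$. For $i\le N$ put $h_i=\lambda_i-i+N$ and $y_i=\hbar(\lambda_i-i+\frac12)$. The expression
$$\frac{\dim\lambda}{|\lambda|!}=\frac{\prod_{i<j}(h_i-h_j)}{\prod_ih_i!}$$
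is antisymmetric in the $h_i$ and vanishes if some $h_i<0$. It therefore accounts for the signs and exclusions in the wedge. The weight of $\lambda$ in $\mathcal E_\mu(v)Z_G$ is thus
$$\sum_{i=1}^Ne^{v(y_i+\hbar\mu/2)}\frac{h_i!}{\hbar^\mu(h_i+\mu)!}\prod_{j\ne i}\frac{y_i+\hbar\mu-y_j}{y_i-y_j}\;G\big(P_r(\lambda)+(y_i+\hbar\mu)^r-y_i^r\big).$$
This is the sum of the residues at $t^-=y_i$ of
$$\frac{e^{vt}}{\hbar\mu\,(t+N\hbar)_\mu}\prod_{j=1}^N\frac{t^+-y_j}{t^--y_j}\;G\big(P_r(\lambda)+(t^+)^r-(t^-)^r\big)\,dt .$$
There are no other finite poles. Indeed, for $\mu>0$ the factor $(t+N\hbar)_\mu$ cancels the last $\mu$ factors $t^+-y_j$. At infinity,
$$\prod_{j=1}^N\frac{t^+-y_j}{t^--y_j}=\frac{(t+N\hbar)_\mu}{(t)_\mu}\exp\sum_r\frac{(t^-)^{-r}-(t^+)^{-r}}{r}P_r(\lambda).$$
This proves (7).

**Step 3: iteration.** By (2), (4) and (6),
$$\Big\langle\prod_{i=1}^n\frac{V(t_i+\hbar w_i/2,\,t_i-\hbar w_i/2)\,dt_i}{\hbar w_i\,(t_i)_{w_i}}\;F\Big\rangle=\prod_ix_i^{-w_i}\cdot\mathbb Y_n .$$
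Apply (7) repeatedly to each homogeneous component of $F$, and use $\langle Z_G\rangle=\langle G\rangle$. For fixed $\mu_i$ and a fixed monomial in the $v_i$, different components contribute different powers of $\hbar$. So we may sum over the components. Passing to cumulants gives, for nonzero $\mu_i$,
$$\langle\mathcal E_{\mu_1}(v_1)\cdots\mathcal E_{\mu_n}(v_n)Z_F\rangle^\circ=\operatorname{Res}\ \prod_ie^{v_it_i}x_i^{-\mu_i}\cdot\mathbb Y_n^\circ\big|_{w=\mu}.\tag{8}$$
Here $\operatorname{Res}$ is the coefficient of $\prod dt_i/t_i$ in the iterated Laurent expansion.

For $n\ge2$, equation (8) also holds when some $\mu_i$ vanish. Cumulants of order at least two are unchanged when a scalar is added to one of the operators, so we may replace $V$ by $V-1$. At $w=0$ the operator $(V-1)/(\hbar w\,(t)_w)$ equals $\sum_j(P_jt^{-j-1}+jt^{j-1}\partial_{P_j})$. Its residue against $e^{vt}dt$ is $\sum_jv^jP_j/j!$, which is the action of $\mathcal E_0(v)$ up to a scalar.

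**Step 4: conclusion.** Take $v=0$ and all $\mu_i>0$ in (8). The left side is $\prod_i(\mu_i\partial_{p_{\mu_i}})\log Z_F$ at $p=0$. The right side contains only the powers $\hbar^{2g-2+n}$. So $\log Z_F$ has the stated form. For $(g,n)=(0,1)$ we get
$$\operatorname{Res}x^{-\mu}\omega_{0,1}=\operatorname{Res}x^{-\mu}\frac{dt}\mu=\operatorname{Res}x^{-\mu}\,t\,d\xi,$$
so $\omega_{0,1}=t\,d\xi$.

Now apply (6) to $Z_F$. The regularised term $\frac12\int_i\int_i$ of $dx_1dx_2/(x_1-x_2)^2$ equals $-\log\mathcal S(\hbar v_i)$. Hence the left side of (8) equals $\operatorname{Res}\prod_ie^{v_it_i}x_i^{-\mu_i}\cdot\mathbb X_n^\circ$. So for $(g,n)\ne(0,1)$,
$$\operatorname{Res}\ \prod_ie^{v_it_i}x_i^{-\mu_i}\,\big(X_{g,n}-Y_{g,n}|_{w=\mu}\big)=0\qquad\text{for all }\mu\in\mathbb Z^n.\tag{9}$$
The one case not covered by (8) is $n=1$, $\mu=0$. There the $X$ term is $[\hbar^{2g-1}]\langle\mathcal E_0(v)Z_F\rangle$ and the $Y$ term is $\operatorname{Res}e^{vt}\eta^0_{g,1}$. Both equal $c_gv^{2g-1}$.

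By (E2) we may replace $Y_{g,n}|_{w=\mu}$ in (9) by $\mathcal U_1\cdots\mathcal U_nY_{g,n}$, which does not depend on $\mu$. A Laurent series in the $x_i$ with all coefficients zero vanishes. This gives the first identity in (5), and (E1) gives the second. ∎

## 3. The weight of one branch point

Let $\phi(u)=\sum q_ju^j$ be one of the $\phi_k$. Writing $\mathcal C_\nu$ for a conjugacy class of the symmetric group, put
$$F_\phi(\lambda)=\sum_{\nu\vdash|\lambda|}\hbar^{|\nu|-\ell(\nu)}q_\nu\frac{|\mathcal C_\nu|\,\chi_\lambda(\nu)}{\dim\lambda}.$$
The Cauchy identity says that
$$Z_{F_\phi}=\exp\sum_j\frac{q_jp_j}{j\hbar}.\tag{10}$$
In this section the curve is $\mathbb P^1$, with coordinate $z=u$ and $t=\phi(z)$.

**Proposition 5.** *The weight $F_\phi$ is admissible. Its data* (4) *satisfy $x=z$ and $\eta^\phi_{0,2}=dz_1dz_2/(z_1-z_2)^2$. Moreover:*

*(a) For $2g-2+n>0$, $\eta^\phi_{g,n}$ is rational. It has poles only where some $z_i$ is a zero of $\phi'$ and, if $n=1$, at $z_1=0$.*

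*(b) Let $\phi'(b)=0$, and let $\psi$ be holomorphic near $\phi(b)$. Then for all $g,n$,*
$$\operatorname*{Res}_{z_1=b}\psi(t_1)\,e^{-w_1\xi_1}\,Y^\phi_{g,n}=0 .$$
*In particular, $\operatorname{Res}_{z_1=b}\psi(t_1)\,\eta^\phi_{g,n}=0$ for $2g-2+n>0$.*

*Proof.* Let $z(t)$ be the inverse of $\phi$ near $0$. Define $f_{0,1}$ by $f_{0,1}'=\log(t/z(t))$. Then $x=z$ and $\omega_{0,1}=\phi(x)\,dx/x$, in agreement with (10).

By (5) at $v=0$ and (W), each other $H^F_{g,n}$ equals $f_{g,n}$ plus a symmetric series determined by the $f_{g',n'}$ with smaller $2g'-2+n'$. We can therefore choose the $f_{g,n}$ inductively so that $H^F_{g,n}=0$ for all $(g,n)\neq(0,1)$. Then $Z_F$ is the series (10), so $F=F_\phi$ on all partitions. Also $\eta^\phi_{0,2}=\omega_{0,2}=dz_1dz_2/(z_1-z_2)^2$.

Since all other $\omega_{g,n}$ vanish, $X_{g,n}/\prod d\xi_i$ is explicit. For $(g,n)\ne(0,1)$ it is a polynomial in the $v_i$, in the $\xi$-derivatives of the $\phi(z_i)$, and in the functions $z_iz_j/(z_i-z_j)^2$ and their $\xi$-derivatives.

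In particular $X_{g,n}$ is holomorphic at $z_1=b$. By (5) and (E2), $\operatorname{Res}_{z_1=b}e^{v_1t_1-w_1\xi_1}Y^\phi_{g,n}=0$. Expanding in $v_1$ gives (b). The case $(0,1)$ is trivial.

For (a), put $w=0$ in (5):
$$\eta^\phi_{g,n}=\prod_{i=1}^n\Big(\sum_{r\ge0}\Big(-d_i\circ\frac1{dt_i}\Big)^r[v_i^r]\Big)X_{g,n}.\tag{11}$$
This is rational. Besides the zeros of $\phi'$, its possible poles are $z_i=0$, $z_i=z_j$ and $z_i=\infty$.

For $n\ge2$ its expansion at the origin is the power series $d_1\cdots d_nf_{g,n}$. A meromorphic germ whose expansion is a formal power series is holomorphic. So no polar component passes through the origin, which excludes $z_i=0$ and $z_i=z_j$.

It remains to consider $z_1\to\infty$. In $v_1X_{g,n}/d\xi_1$, each unbounded factor is $O(t_1)$ and comes with at least three powers of $v_1$. Hence $[v_1^r]X_{g,n}/d\xi_1=O(|t_1|^{(r+1)/3})$. For $r\ge1$, the corresponding term of (11) is the differential of a function that is $O(|t_1|^{(r+1)/3-r})$, hence bounded. In the term $r=0$, vertex $1$ has a single leg, which belongs to some $dz_1dz_j/(z_1-z_j)^2$. So every term is holomorphic at infinity. ∎

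## 4. Proof of Theorem 1

### 4.1 Additivity

The central character of the class of transpositions is $P_2/(2\hbar^2)$. By the Frobenius and Riemann–Hurwitz formulas,
$$\exp\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}H_{g,n}\{p\}=Z_F,\qquad F=e^{sP_2/(2\hbar)}\prod_{k=1}^mF_{\phi_k}.$$
Multiplying admissible weights adds their series $f_{g,n}$. So $F$ is admissible, and the function $x$ of (4) is that of §1.2. Regard $\eta^{\phi_k}_{g,n}$ as a form on $\Sigma^n$ through $u_k$. For $(g,n)\ne(0,1)$, Proposition 4 gives
$$\omega_{g,n}=U_1\cdots U_nY_{g,n},\qquad\text{with $Y$ built from}\quad \eta_{g,n}=\eta^0_{g,n}+\sum_{k=1}^m\big(\eta^{\phi_k}_{g,n}-\eta^0_{g,n}\big).\tag{12}$$
Together with (11), this is a finite closed formula. It shows that $\omega_{g,n}$ is meromorphic on $\Sigma^n$ and that $\omega_{0,2}=\eta_{0,2}=B$. Since $\Sigma$ is connected, the identities (5) hold on all of $\Sigma^n$.

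For the rest of this section let $2g-2+n>0$.

### 4.2 Regularity

**Lemma 6.** *As a form in $z_1$, $\omega_{g,n}$ is holomorphic at $o$, at $z_2,\dots,z_n$, and at every ramification point $b$ of $t$ with $t(b)\ne\infty$.*

*Proof.* The expansion of $\omega_{g,n}$ at $(o,\dots,o)$ is a power series. The irreducible divisors $z_1=o$ and $z_1=z_j$ pass through that point, so they are not polar.

Let $b$ lie over a critical value of $\phi_k$. Consider $(\eta_{g',r}-\eta^{\phi_k}_{g',r})/\prod dt$, with each argument near one of $b,z_2,\dots,z_n$. By (G) and Proposition 5(a), it is a holomorphic function of the $t$-coordinates of its arguments. This includes the cases $(g',r)=(0,1)$ and $(0,2)$. So (2) gives
$$e^{-\sum w_i\xi_i}\,\mathbb Y_n=\Psi\cdot e^{-\sum w_i\log u_k(z_i)}\,\mathbb Y_n^{\phi_k},$$
where $\Psi$ is a power series in $\hbar$ and $w$ whose coefficients are holomorphic functions of $t_1$.

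The vanishing in Proposition 5(b) passes in both directions between the $\mathbb Y_n$ and their cumulants, because exactly one factor in each term depends on $z_1$. It is also preserved by multiplication by $\Psi$. Hence $\operatorname{Res}_{z_1=b}e^{-w_1\xi_1}Y_{g,n}=0$.

By (12) and (E2), $\operatorname{Res}_{z_1=b}e^{-w_1\xi_1}\omega_{g,n}=0$ identically in $w_1$. At $b$ we have $d\xi=du_k/u_k\neq0$, so $\xi$ is a local coordinate. Thus the principal part of $\omega_{g,n}$ at $b$ is zero. ∎

### 4.3 The reproducing kernel

Apply $\mathcal V_1$ to the first identity in (5), use (E1), and set $w_1=v_2=\dots=v_n=0$. This gives
$$\omega_{g,n}-R_{g,n}=M,\qquad M:=U_2\cdots U_n\,Y_{g,n}\big|_{w_1=0}.\tag{13}$$
For a meromorphic one-form $\theta$ put
$$(\Pi\theta)(z_1)=\sum_{p\in\mathcal B\cup\{o,z_2,\dots,z_n\}}\operatorname*{Res}_{z=p}C(z_1,z)\,\theta(z).$$

**Lemma 7.** *As a form in $z_1$, $M$ is exact and satisfies $\Pi M=M$.*

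*Proof.* At $w_1=0$, only hypergraphs with exactly one leg at vertex $1$ survive. So $M$ is a linear combination, with coefficients independent of $z_1$, of forms $\eta_{g',r}(z_1,\dots)$ whose other arguments have been differentiated and placed at points $z_j$. We treat the three kinds of form that arise.

*(i) Derivatives in $z_j$ of $B(z_1,z_j)$.* The only pole of $B(\cdot,z_j)$ among the points $p$ is $z_j$. The residue there is $d_{z_j}C(z_1,z_j)=B(z_1,z_j)$, and this identity can be differentiated in $z_j$. These forms are exact, since $B(z_1,z_j)=d_{z_1}C(z_j,z_1)$.

*(ii) Rational forms $\theta(u_k)$ whose only poles are zeros of $\phi_k'$, and such that $\operatorname{Res}\psi(t)\theta=0$ at each pole for all holomorphic $\psi$.* By Proposition 5, all terms with $r\ge2$ and $(g',r)\neq(0,2)$ are sums of such forms. They have no residues, so they are exact.

Only the points $b\in\mathcal B$ over critical values of $\phi_k$ contribute to $\Pi\theta$. Near such a point, every term of $C(z_1,z)$ is a holomorphic function of $t(z)$, except $du_k(z_1)/(u_k(z_1)-u_k(z))$. The former terms contribute nothing. The last gives the principal part of $\theta$ at $u_k(b)$. A rational form is the sum of its principal parts, so $\Pi\theta=\theta$.

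*(iii) The form $\eta_{g,1}$.* Let $\pi_k$ be the principal part of $\eta^{\phi_k}_{g,1}$ at $u_k=0$. By (4), it is also the principal part of $\eta^0_{g,1}$ in the coordinate $u_k$, so it has no residue. Then $\eta^{\phi_k}_{g,1}-\pi_k$ is of type (ii). What remains of $\eta_{g,1}$ is the exact form
$$\theta=\eta^0_{g,1}+\sum_k(\pi_k-\eta^0_{g,1})=\operatorname*{Res}_{z=o}C(z_1,z)\,\eta^0_{g,1}(z).$$
It has the same principal part at $o$ as $\eta^0_{g,1}$, and it is holomorphic at the other points $p$. So $\Pi\theta=\theta$. ∎

Lemma 6 gives $\Pi\omega_{g,n}=0$. Applying $\Pi$ to (13) therefore gives $M=\Pi M=-\Pi R_{g,n}$. So $\omega_{g,n}=R_{g,n}-\Pi R_{g,n}$, which is (3). This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $p,p'$ lie over the same finite regular value of $t$. From the definition of $C$,
$$C(z,z')-(1-\rho(p,p'))\frac{dt}{t-t'}\quad\text{is holomorphic near }(p,p').\tag{14}$$
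Similarly, if $t(p)=0$, then for all $g\ge0$,
$$\eta_{g,1}-(1-\rho(p,o))\,\eta^0_{g,1}\quad\text{is holomorphic near }p.\tag{15}$$
Part (c) follows at once from (3) and (14).

**Proof of (a).** The form $R_{g,n}$ is exact by definition. So $\omega_{g,n}$ is exact, by (13) and Lemma 7.

Let $p$ be a point not covered by Lemma 6. Suppose also that $\rho(p,p_0)=1$ whenever $p$ lies in the fibre of some $p_0\in\{o,z_2,\dots,z_n\}$. We claim that $Y_{g,n}$ is holomorphic at $z_1=p$.

If $t(p)$ is finite, then $t$ is a local coordinate at $p$. Every ingredient of $Y_{g,n}$ is holomorphic there, by (14), (15) and Proposition 5(a).

If $t(p)=\infty$, each term of $Y_{g,n}/dt_1$ depends on $z_1$ through a nonempty product of factors of three kinds:

- Derivatives $\partial_t^{2j}\xi$ with $j\ge1$. These are $O(t^{-2})$.
- Loops carrying $B$. They give $\partial_t^i\partial_{t'}^j\log\frac{u_k-u_k'}{t-t'}$ at $z=z'=z_1$, with $i,j\ge1$. Since $u_k$ is a Puiseux series in $1/t$, these are $O(t^{-2})$.
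- Other hyperedges. They carry forms holomorphic at $p$ in the arguments attached to vertex $1$. After division by $dt$ and differentiation, these are $o(t^{-1})$.

So $Y_{g,n}=o(t_1^{-1})\,dt_1$, which proves the claim.

The operator $d\circ\frac1{d\xi}$ preserves holomorphy at $p$ unless $d\xi(p)=0$. By (12), $\omega_{g,n}$ is therefore holomorphic at $p$ unless $d\xi(p)=0$.

It remains to exclude the points with $t(p)=0$ and $\rho(p,o)=2$. There $1/x$ is a local coordinate. By (2) and (15), $x_1^{-w_1}\mathbb Y^\circ_n$ equals $(t_1)_{w_1}$ times a form holomorphic at $p$. For an integer $\mu\ge1$, $(t_1)_\mu$ is a polynomial. Hence $\operatorname{Res}_px_1^{-\mu}\omega_{g,n}=0$ by (E2). For $\mu=0$ the same holds by exactness. So $\omega_{g,n}$ is holomorphic at $p$.

**Proof of (b).** The form $d\xi$ is nonzero at the finite ramification points of $t$. It has a pole at each point $p$ over $t=0$ with $\rho(p,o)\ne1$. So the claim above applies at $a$, and $Y_{g,n}$ is holomorphic there.

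By (5) and (E2), the form $\theta=e^{v_1t_1}X_{g,n}|_{v_2=\dots=v_n=0}$ satisfies $\operatorname{Res}_ae^{-w_1\xi}\theta=0$ for all $w_1$. This means that $\theta+\sigma^*\theta\equiv0$, where $\equiv$ denotes equality modulo holomorphic multiples of $d\xi$.

The hypergraphs with at most two legs at vertex $1$ give
$$\theta=\omega_{g,n}+v_1\Big(t\,\omega_{g,n}+\frac{Q(z,z)}{2\,d\xi}\Big)+O(v_1^2).$$
If $(g,n)=(1,1)$, then $Q(z,z)$ is regularised as in (2). The constant term gives $\omega_{g,n}(z)+\omega_{g,n}(\sigma z)\equiv0$, which is the first assertion. The linear term then gives
$$(t(z)-t(\sigma z))\,\omega_{g,n}(z)+\frac{Q(z,z)+Q(\sigma z,\sigma z)}{2\,d\xi}\equiv0.\tag{16}$$

Now consider
$$Q(z,z')+Q(\sigma z,z')+Q(z,\sigma z')+Q(\sigma z,\sigma z').$$
If $(g,n)\ne(1,1)$, then by (12) and Lemma 6 the only polar components of $Q$ through $(a,a)$ are $z=a$ and $z'=a$. By the first assertion they cancel in this sum. If $(g,n)=(1,1)$, the sum becomes holomorphic after subtracting $2\,d\xi\,d\xi'/(\xi-\xi')^2$, which is exactly the regularisation in (16).

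In both cases we obtain a holomorphic form invariant under $\sigma$ in each variable. It is therefore a holomorphic multiple of $d\xi\,d\xi'$. Setting $z'=z$ and using (16),
$$(t(z)-t(\sigma z))\,\omega_{g,n}(z)\equiv\frac{Q(z,\sigma z)}{d\xi}.$$
Both $d\xi$ and $t(z)-t(\sigma z)$ have a simple zero at $a$. The second assertion follows.

**Proof of (d).** Let $p$ differ from $z_2$ exactly in the coordinates $u_1$ and $u_2$. By (c) and (14), the coefficient of the triple pole of $\omega_{0,3}$ at $z_1=p$ is a nonzero multiple of
$$\frac{B(z_2,z_3)}{d\xi(z_2)}-\frac{B(p,z_3)}{d\xi(p)}.$$
Since $\deg\phi_1\ge3$, there is a point $p'$ that differs from $z_2$ only in $u_1$ and has $u_1(p')\ne u_1(p)$. By (14), the first term is regular at $z_3=p'$ and the second has a double pole there. So the coefficient is not identically zero.

It follows that the forms $\omega_{0,3}(\cdot,z_2,z_3)$, for $z_2,z_3$ near $o$, span an infinite-dimensional space. The Eynard–Orantin $\omega_{0,3}$ of a curve with finitely many ramification points is a finite sum of products of one-forms [EO, Theorem 4.1]. So the two cannot have the same expansion. ∎

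## 6. Proof of Theorem 3

Let $h(\square)$ denote hook length, and put
$$F_\kappa(\lambda)=\prod_{\square\in\lambda}\Big(1-\frac{\hbar^2h(\square)^2}{\kappa^2}\Big).$$
For a target of genus $\gamma$, the Frobenius and Riemann–Hurwitz formulas multiply the weight $F$ of §4.1 by
$$\Big(\frac{\hbar^{|\lambda|}\,|\lambda|!}{\dim\lambda}\Big)^{2\gamma}=\prod_\square(\hbar\,h(\square))^{2\gamma}.$$
This is the leading coefficient of $F_\kappa(\lambda)^\gamma$, which has degree $\gamma|\lambda|$ in $-\kappa^{-2}$. The degree is linear in $|\lambda|$, so taking this coefficient commutes with taking the logarithm of the generating series. It therefore suffices to prove Theorems 1 and 2(b), with the modified $x$ and $C$, for the weight $FF_\kappa^\gamma$.

Let $A(y)=\sum_{(i,j)\in\lambda}e^{y(j-i)}$. We use the identity
$$\sum_\square\big(e^{yh(\square)}+e^{-yh(\square)}\big)=A(y)+A(-y)+y^2\mathcal S(y)^2A(y)A(-y).$$
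It is the formula for the character of the tangent space to the Hilbert scheme of points in the plane, at opposite torus weights [N, Proposition 5.8 and its proof].

By telescoping along rows, $\hbar y\,\mathcal S(\hbar y)A(\hbar y)=P(y)$, where $P(y)=\sum_jP_jy^j/j!$. So
$$\sum_\square\big(e^{y\hbar h(\square)}+e^{-y\hbar h(\square)}\big)=\frac{P(y)-P(-y)}{\hbar y\,\mathcal S(\hbar y)}-P(y)P(-y).$$
Apply $\log(1-\partial_y/\kappa)$ and set $y=0$. The left side becomes $\log F_\kappa$. The right side shows that $F_\kappa$ is admissible, with
$$\sum_g\hbar^{2g}f_{g,1}'=\mathcal S(\hbar\partial_t)^{-1}\log\Big(1-\frac{t^2}{\kappa^2}\Big),\qquad d_1d_2f_{0,2}=-\sum_\pm\frac{dt_1dt_2}{(t_1-t_2\pm\kappa)^2},$$
and all other $f_{g,n}$ zero.

Hence multiplying $F$ by $F_\kappa^\gamma$ changes $x$ and $\eta_{0,2}=B$ as stated in the theorem. The only other change in (12) is that $\eta_{g,1}$, for $g\ge1$, acquires the term $-\gamma\sum_\pm\eta^0_{g,1}(t\pm\kappa)$. We check that each earlier argument still applies.

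- Lemma 6 holds because the new terms are holomorphic in the $t$-coordinates near $b,z_2,\dots,z_n$.
- Case (i) of Lemma 7 holds because the new poles $t=t_j\pm\kappa$ avoid the points $p$.
- Case (ii) holds because the new terms of $C(z_1,z)$ are functions of $t(z)$.
- Case (iii) holds because the new terms of $\eta_{g,1}$ are exactly the contribution of the new terms of $C$ to $\operatorname{Res}_oC\,\eta^0_{g,1}$. They are holomorphic at all the points $p$.
- The proof of Theorem 2(b) holds because $d\xi$ has poles over $t=\pm\kappa$, so the new terms are holomorphic near its finite zeros. ∎

## 7. Examples

Integrating $\omega_{0,2}=B$ gives
$$H_{0,2}=\log\Big(\frac{t_1-t_2}{x_1-x_2}\prod_{k}\frac{u_k(z_1)-u_k(z_2)}{t_1-t_2}\Big)-s(t_1+t_2).$$

Write $B_{ij}=B(z_i,z_j)$ and $B^k_{ij}=d_id_j\log(u_k(z_i)-u_k(z_j))$. For each $i$ let $j,j'$ be the other two indices. Formula (12) gives
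$$\omega_{0,3}=\sum_{i=1}^3d_i\Big(\frac{B_{ij}B_{ij'}}{dt_i\,d\xi_i}-\sum_k\frac{B^k_{ij}B^k_{ij'}}{dt_i\,d\log u_k(z_i)}\Big).$$

Let primes now denote $t$-derivatives, and let $S_k$ be the Schwarzian derivative of $u_k$ with respect to $t$. Put $G(f,S)=\big(2S-(\log f')''\big)/(24f')$. Then (12) gives
$$H_{1,1}=G\Big(\xi,\sum_kS_k\Big)-\sum_kG(\log u_k,S_k)-\frac{m-1}{24\,t}+\text{const}.$$

Here are two checks with $m=2$ and $s=0$.

1. Take $\phi_1=u+au^2$ and $\phi_2=u+bu^2$. The first formula gives $H_{0,2}=-\log(1-ab\,x_1x_2)$. This is the count of the dihedral Galois covers.
2. Take $\phi_1=u+au^3$ and $\phi_2=u+bu^3$. The coefficient of $ab$ is $2x_1x_2x_3$ in $H_{0,3}$ and $x^3/3$ in $H_{1,1}$. These are the contributions of the cyclic triple covers of genus $0$ and genus $1$.

## References

[ABDKS1] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *A universal formula for the $x-y$ swap in topological recursion*, arXiv:2212.00320.

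[ABDKS2] The same authors, *Log topological recursion through the prism of $x-y$ swap*, arXiv:2312.16950.

[ABDKS3] The same authors, *Degenerate and irregular topological recursion*, arXiv:2408.02608.

[ACEH] A. Alexandrov, G. Chapuy, B. Eynard, J. Harnad, *Weighted Hurwitz numbers and topological recursion*, Comm. Math. Phys. 375 (2020).

[BCGLS] G. Borot, S. Charbonnier, E. Garcia-Failde, F. Leid, S. Shadrin, *Functional relations for higher-order free cumulants*, arXiv:2112.12184.

[BD] H. Ben Dali, *Differential equations for the series of hypermaps with control on their full degree profile*, arXiv:2402.14668.

[BDKLM] G. Borot, N. Do, M. Karev, D. Lewański, E. Moskovsky, *Double Hurwitz numbers: polynomiality, topological recursion and intersection theory*, arXiv:2002.00900.

[BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Topological recursion for Kadomtsev–Petviashvili tau functions of hypergeometric type*, arXiv:2012.14723.

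[BHLM] V. Bouchard, D. Hernández Serrano, X. Liu, M. Mulase, *Mirror symmetry for orbifold Hurwitz numbers*, J. Differential Geom. 98 (2014).

[BM] V. Bouchard, M. Mariño, *Hurwitz numbers, matrix models and enumerative geometry*, arXiv:0709.1458.

[BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, arXiv:1502.00981.

[C] R. X.-F. Chen, *Towards studying the structure of triple Hurwitz numbers*, arXiv:2308.08455.

[DK] N. Do, M. Karev, *Towards the topological recursion for double Hurwitz numbers*, arXiv:1811.05107.

[DLN] N. Do, O. Leigh, P. Norbury, *Orbifold Hurwitz numbers and Eynard–Orantin invariants*, arXiv:1212.6850.

[EMS] B. Eynard, M. Mulase, B. Safnuk, *The Laplace transform of the cut-and-join equation and the Bouchard–Mariño conjecture on Hurwitz numbers*, Publ. RIMS 47 (2011).

[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).

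[GJ] I. P. Goulden, D. M. Jackson, *The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group*, European J. Combin. 13 (1992).

[H] A. Hock, *A simple formula for the $x$-$y$ symplectic transformation in topological recursion*, J. Geom. Phys. 194 (2023).

[HLW] A. Hock, J. Lindner, R. Wulkenhaar, *Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model*, arXiv:2611.08018.

[I] J. Irving, *Minimal transitive factorizations of permutations into cycles*, arXiv:math/0610735.

[K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[N] H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.

[OP] A. Okounkov, R. Pandharipande, *Gromov–Witten theory, Hurwitz theory, and completed cycles*, Ann. of Math. 163 (2006).

[PS] D. Poulalhon, G. Schaeffer, *Factorizations of large cycles in the symmetric group*, Discrete Math. 254 (2002).
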